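\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\bpar}{\overline{\partial}}
\newcommand{\jpar}{\partial_J}
\newcommand{\bOmega}{\overline{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title{A short proof of the Alesker--Verbitsky conjecture\\ on hyperK\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Dinew and Sroka showed that the quaternionic Monge--Amp\`ere equation is solvable on every compact hyperK\"ahler manifold. We give a short proof which quotes only linear elliptic theory. A commutation formula shows that the unknown metric is a matrix valued subsolution of the linearized equation. One application of the maximum principle then bounds the solution and its Laplacian together, and the weak Harnack inequality gives the $C^{2,\alpha}$ bound. No preliminary $C^0$, gradient or real Hessian estimate is needed.

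\tableofcontents

\section{Introduction}

Let $(M,I,J,K,g)$ be a compact hyperhermitian manifold of quaternionic dimension $n$, with associated $(2,0)$ form $\Omega$. As a quaternionic counterpart of the Calabi problem, Alesker and Verbitsky \cite{AV10} proposed the equation
\begin{equation}\label{qma}
(\Omega+\pa\jpar\phi)^n=e^f\Omega^n,\qquad \Omega+\pa\jpar\phi>0 .
\end{equation}
This note contains a short, self-contained proof of the following theorem of Dinew and Sroka.

\begin{theorem}[\cite{DS23}]\label{main}
Suppose that $(M,I,J,K,g)$ is hyperK\"ahler, compact and connected, and that $f$ is a smooth real function with
\begin{equation}\label{norm}
\int_M e^f\,\Omega^n\wedge\bOmega^n=\int_M\Omega^n\wedge\bOmega^n .
\end{equation}
Then \eqref{qma} has a smooth real solution, and any two such solutions differ by a constant.
\end{theorem}

The conjecture made in \cite{AV10} predicts the same whenever $g$ is HKT, that is $\pa\Omega=0$, and $(M,I)$ carries a nowhere vanishing holomorphic $(2n,0)$ form $\Theta$. The normalization then reads $\int_M(e^f-1)\,\Omega^n\wedge\overline\Theta=0$. To our knowledge the general case is open. For recent progress see \cite{GV26} on locally conformally hyperK\"ahler manifolds and \cite{GTV26} on continuous solutions in the locally flat case.

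The earlier proofs of Theorem \ref{main} start from a $C^0$ estimate. This was obtained by Moser iteration in \cite{AV10}, and in greater generality in \cite{AS17,Sr20,Sr24}. Alesker \cite{A13} solved the equation for flat hyperK\"ahler metrics. Dinew and Sroka removed flatness by estimating the gradient, the Laplacian and the real Hessian, and then applying the Evans--Krylov theorem \cite{E82,K82}. Their proof has since been shortened twice. Bedulli, Gentili and Vezzoni \cite[Theorem 3.1 and Remark 3.2]{BGV23} replaced the gradient and real Hessian estimates by the nonlinear regularity theorem of Tosatti, Wang, Weinkove and Yang \cite{TWWY15}. Gentili and Vezzoni \cite{GV25} simplified the Laplacian estimate. The shortest route known to us thus combines the $C^0$ estimate, the computation in holomorphic coordinates from \cite{GV25}, and \cite{TWWY15}.

Our argument needs neither the first nor the last of these, and its computation is a few lines of Riemannian geometry. We write \eqref{qma} as $\log\det A=F$, where $A=g+P\nabla^2\phi$ and $P$ averages over $1,I,J,K$. For the linearized operator $L$ we prove in Section \ref{prelim} the identity
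\[
LA=P(\nabla^2F+Q),\qquad Q\ge0,
\]
in which no curvature appears. It is used twice.
\begin{itemize}
\item Its trace gives $\sup\tr A\le C_\varepsilon+\varepsilon\osc\phi$ for every $\varepsilon>0$. Green's formula gives $\osc\phi\le C\sup\tr A$. Together these bound both quantities (Section \ref{seclap}).
\item Pairing it with finitely many positive matrices gives scalar subsolutions which control the oscillation of $A$. Hence $\Delta\phi$ is H\"older continuous, and the Schauder estimate for $\Delta$ bounds $\phi$ in $C^{2,\alpha}$ (Section \ref{sechol}).
\end{itemize}
The continuity method is carried out in Section \ref{secproof}. There we also treat an arbitrary hyperhermitian background metric on a hyperK\"ahler manifold, as in the final remark of \cite{DS23}.

Several ingredients are borrowed. The curvature identity of Lemma \ref{curv}, in an equivalent form, and the test function $\tr A-\mathrm{const}\cdot\phi$ come from \cite{BGV23,GV25}. The trace of the identity above is contained in the computations of \cite[Section 4]{DS23} and \cite{GV25}. Section \ref{sechol} is a version of Evans' oscillation argument \cite{E82}, \cite[Section 17.4]{GT01}, which Alesker \cite{A13} adapted to locally flat hypercomplex manifolds. Deducing a $C^0$ bound from a second order estimate also has precedents in the complex case \cite{Y78,TW10}, where it takes further integral estimates. What we add is the absorption argument of Section \ref{seclap} and the untraced identity, which lets Evans' argument run on a curved manifold with no bound on $\nabla^2\phi$.

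\section{Preliminaries}\label{prelim}

\subsection{Hyperhermitian tensors}

From now on $(M,I,J,K,g)$ is compact, connected and hyperK\"ahler, of real dimension $N=4n$. Thus $I$, $J$ and $K=IJ$ are orthogonal, and parallel for the Levi-Civita connection $\nabla$. We identify symmetric $2$-tensors with self-adjoint endomorphisms by means of $g$, and write $\langle S,T\rangle=\tr(ST)$, $|S|^2=\langle S,S\rangle$ and $\Delta=\tr\nabla^2$. Indices refer to an orthonormal frame $e_1,\dots,e_N$, and repeated indices are summed.

A symmetric tensor is \emph{hyperhermitian} if it commutes with $I,J,K$. The orthogonal projection onto such tensors is
\[
PS=\frac14\sum_{q\in\{1,I,J,K\}}S(q\,\cdot,q\,\cdot).
\]
It is parallel, fixes $g$, and preserves traces and inequalities between tensors. The inverse of a positive hyperhermitian tensor is hyperhermitian.

\subsection{The equation in real form}

To a hyperhermitian $B$ we attach the $(2,0)$ form $\Omega_B=B(J\cdot,\cdot)+iB(K\cdot,\cdot)$, so that $\Omega=\Omega_g$. Types are taken with respect to $I$. The inequality $\Omega_B>0$ means that $\Omega_B(Z,J\overline Z)>0$ for all nonzero $Z$ of type $(1,0)$. For a function $u$ we have $\jpar u=J^{-1}\bpar u=-\bpar u\circ J$. (In \cite{DS23} endomorphisms act on the right. This changes the sign of $K$, but gives the same $\Omega$ and $\jpar$.)

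\begin{lemma}\label{real}
For a real function $u$ we have $\pa\jpar u=\Omega_{P\nabla^2u}$. Moreover $\Omega_B>0$ if and only if $B>0$, and in that case $\Omega_B^n=(\det B)^{1/4}\,\Omega^n$.
\end{lemma}

\begin{proof}
Let $Z,W$ be of type $(1,0)$. Then $JZ$ is of type $(0,1)$ and $KZ=-iJZ$, so $\Omega_B(Z,W)=2B(JZ,W)$. Since $\jpar u(W)=-du(JW)$, and $\nabla$ is torsion free and preserves $I$ and $J$,
\[
\pa\jpar u(Z,W)=\nabla^2u(JZ,W)-\nabla^2u(Z,JW)=2(P\nabla^2u)(JZ,W).
\]
This is the first claim. The second follows from $\Omega_B(Z,J\overline Z)=2B(Z,\overline Z)$. For the third, split the tangent space orthogonally into $n$ quaternionic lines on which $B$ acts by scalars $\lambda_1,\dots,\lambda_n$. Correspondingly $\Omega=\sum\theta_a$ and $\Omega_B=\sum\lambda_a\theta_a$, where $\theta_a\wedge\theta_a=0$ by type. Hence $\Omega_B^n=\lambda_1\cdots\lambda_n\,\Omega^n$, while $\det B=(\lambda_1\cdots\lambda_n)^4$.
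\end{proof}

Equation \eqref{qma} is therefore the case $F=4f$ of
\begin{equation}\label{eq}
\log\det A=F,\qquad A=A_\phi:=g+P\nabla^2\phi>0 .
\end{equation}
Let $A^{ij}$ be the entries of $A^{-1}$ and put $L=A^{ij}\nabla^2_{e_i,e_j}$, acting on functions and tensors. On functions $Lu=\langle A^{-1},P\nabla^2u\rangle$, so $L$ is the linearization of \eqref{eq}, and
\begin{equation}\label{Lphi}
L\phi=\langle A^{-1},A-g\rangle=N-\tr A^{-1}.
\end{equation}

\subsection{The differentiated equation}

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the curvature of $g$.

\begin{lemma}[cf.\ {\cite[Lemma 3.2]{GV25}}]\label{curv}
If $B$ is hyperhermitian, then $B_{ij}R(X,e_i)e_j=0$ for every vector $X$.
\end{lemma}

\begin{proof}
The operators $R(X,Y)$ commute with $I,J,K$. By the pair symmetry of $R$ it follows that $R(JX,JY)=R(X,Y)$. Applying $I$ to the Bianchi identity for $X,V,IV$ gives
\[
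R(X,V)V+R(X,IV)IV=I\,R(V,IV)X .
\]
If $V$ is replaced by $JV$, the right hand side changes sign, because $IJV=-JIV$. Adding the two identities we get $\sum_q R(X,qV)qV=0$, with $q$ running over $1,I,J,K$. This is the claim for $B=P(V\otimes V)$, and these tensors span the hyperhermitian ones.
\end{proof}

We write $u_{jkl}=(\nabla_{e_j}\nabla^2u)(e_k,e_l)$ and $u_{ijkl}=(\nabla^2_{e_i,e_j}\nabla^2u)(e_k,e_l)$. Both are symmetric in the last two indices.

\begin{lemma}\label{comm}
If $B$ and $D$ are hyperhermitian tensors at a point, then for every smooth function $u$
\[
B_{ij}D_{kl}\,u_{ijkl}=B_{ij}D_{kl}\,u_{klij}.
\]
\end{lemma}

\begin{proof}
Extend $D$ by parallel transport along the geodesics issuing from the point. The extension is hyperhermitian, and $\nabla D=0$ at the point. Since $u_{jkl}-u_{kjl}=-du(R(e_j,e_k)e_l)$, Lemma \ref{curv} gives $D_{kl}u_{jkl}=D_{kl}u_{kjl}$ in a neighbourhood. Differentiating, we get at the point
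\begin{equation}\label{swap}
D_{kl}\,u_{ijkl}=D_{kl}\,u_{ikjl}.
\end{equation}
Next, consider the Ricci identity
\[
u_{ikjl}-u_{kijl}=-\nabla^2u\big(R(e_i,e_k)e_j,e_l\big)-\nabla^2u\big(e_j,R(e_i,e_k)e_l\big).
\]
By Lemma \ref{curv}, the first term on the right is annihilated by $B_{ij}$ and the second by $D_{kl}$. Therefore
\[
B_{ij}D_{kl}u_{ijkl}=B_{ij}D_{kl}u_{ikjl}=B_{ij}D_{kl}u_{kilj}=B_{ij}D_{kl}u_{klij},
\]
where the first step is \eqref{swap} and the last is \eqref{swap} for $B$.
\end{proof}

\begin{proposition}\label{key}
Every smooth solution of \eqref{eq} satisfies
\begin{equation}\label{LA}
LA=P(\nabla^2F+Q),
\end{equation}
where $Q$ is the symmetric tensor with $Q(X,X)=|A^{-1/2}(\nabla_XA)A^{-1/2}|^2\ge0$.
\end{proposition}

\begin{proof}
Differentiating \eqref{eq} twice gives $\langle A^{-1},\nabla^2_{e_k,e_l}A\rangle=F_{kl}+Q_{kl}$. Let $D$ be hyperhermitian. As $P$ is parallel, self-adjoint, and fixes $D$ and $A^{-1}$, Lemma \ref{comm} yields
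\[
\langle D,LA\rangle=A^{ij}D_{kl}\phi_{ijkl}=A^{ij}D_{kl}\phi_{klij}
=D_{kl}\langle A^{-1},\nabla^2_{e_k,e_l}A\rangle=\langle D,\nabla^2F+Q\rangle .
\]
Since $LA$ is hyperhermitian, this proves \eqref{LA}.
\end{proof}

In the next two sections $\phi$ is a smooth solution of \eqref{eq}. The positive constants $c,C,C_0,C_1$ depend only on $(M,I,J,K,g)$ and an upper bound for $\|F\|_{C^2}$.

\section{Bound on $\phi$ and $\pa\jpar\phi$}\label{seclap}

We obtain the zeroth and second order bounds at the same time.

\begin{theorem}\label{lap}
We have $\osc_M\phi\le C$ and $C_0^{-1}g\le A\le C_0\,g$.
\end{theorem}

\begin{proof}
Put $w=\tr A=N+\Delta\phi>0$. Recall \cite[Theorem 4.13]{Au98} that $(M,g)$ has a Green function $G$, with $0\le G(x,y)\le C\,\mathrm{dist}(x,y)^{2-N}$ and $\kappa=\int_MG(x,y)\,dy>0$ independent of $x$, such that
\[
\phi(x)=\frac1{\mathrm{vol}\,M}\int_M\phi-\int_MG(x,y)\,\Delta\phi(y)\,dy .
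\]
Consequently
\begin{equation}\label{green}
\osc_M\phi\le\kappa\osc_M\Delta\phi\le\kappa\sup_Mw .
\end{equation}

Let $\varepsilon=1/(2\kappa)$ and let $p$ be a maximum point of $w-\varepsilon\phi$. The trace of \eqref{LA} gives $Lw\ge\Delta F$. Together with \eqref{Lphi} this shows that, at $p$,
\[
0\ge L(w-\varepsilon\phi)\ge\Delta F-\varepsilon N+\varepsilon\tr A^{-1}.
\]
Thus $\tr A^{-1}(p)\le C$. Every positive $N\times N$ matrix satisfies $\tr A\le\det A\,(\tr A^{-1})^{N-1}$, so $w(p)\le C_1$. By the choice of $p$ and by \eqref{green},
\[
\sup_Mw\le C_1+\varepsilon\osc_M\phi\le C_1+\tfrac12\sup_Mw .
\]
Hence $w\le2C_1$. This bounds $A$ from above, and bounds $\osc_M\phi$ by \eqref{green}. The lower bound for $A$ follows from $\det A=e^F$.
\end{proof}

\begin{remark}
In Yau's estimate for the complex equation \cite{Y78}, the curvature term leads one to work with the logarithm of the trace. The resulting bound is exponential in $\osc\phi$ and cannot be absorbed by \eqref{green}. The absence of curvature in \eqref{LA} is what makes the dependence linear here.
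\end{remark}

\section{$C^{2,\alpha}$ estimate}\label{sechol}

The remaining estimate is the following.

\begin{theorem}\label{hol}
There is $\alpha\in(0,1)$, depending on the same data as $C$, such that $\|\phi\|_{C^{2,\alpha}}\le C$ whenever $\int_M\phi=0$.
\end{theorem}

We use the weak Harnack inequality of Krylov and Safonov \cite[Theorem 9.22]{GT01} in the following form. Let $U_r\subset U_{2r}$ be concentric closed balls in $\rr^N$ of radii $r$ and $2r\le1$. Let $L=a^{ij}\pa_i\pa_j+b^i\pa_i$ satisfy $\Lambda^{-1}\le(a^{ij})\le\Lambda$ and $|b|\le\Lambda$. If $v\ge0$ is smooth and $Lv\le\Lambda$ on $U_{2r}$, then
\begin{equation}\label{wh}
\Big(\frac1{|U_r|}\int_{U_r}v^s\Big)^{1/s}\le C'\Big(\min_{U_r}v+r^2\Big),
\end{equation}
where $s,C'>0$ depend only on $N$ and $\Lambda$. By Theorem \ref{lap}, our operator $L$ has this form in any fixed coordinate ball.

\begin{proof}[Proof of Theorem \ref{hol}]
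Fix finitely many closed coordinate balls $\{|x|\le2\}$, each with a smooth orthonormal frame, such that the sets $\{|x|<1\}$ cover $M$. We work in one of them and use the frame to identify symmetric tensors with symmetric matrices.

\medskip\noindent\emph{Step 1: a finite family of subsolutions.}
Let $\delta=1/(3C_0)$, with $C_0\ge1$ as in Theorem \ref{lap}. The compact set of symmetric matrices $\mathcal B=\{\delta\,\mathrm{Id}\le B\le\delta^{-1}\mathrm{Id}\}$ contains the closed ball of radius $2\delta$ about each $A(x)^{-1}$. Choose $B_1=\mathrm{Id},B_2,\dots,B_m\in\mathcal B$, depending only on $\delta$ and $N$, so that every element of $\mathcal B$ lies within distance $\delta$ of one of them. Set
\[
u_k=\langle B_k,A\rangle,\qquad k=1,\dots,m .
\]
Since $PB_k\ge\delta g$, formula \eqref{LA} gives $\langle B_k,LA\rangle\ge\delta\tr Q-C\ge c|\nabla A|^2-C$. The covariant derivatives of the fixed tensors $B_k$ are bounded, so
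\begin{equation}\label{sub}
Lu_k\ge c|\nabla A|^2-C|\nabla A|-C\ge-C .
\end{equation}

These functions detect every change of $A$: for any two points $x,y$ there is $k$ with
\begin{equation}\label{detect}
u_k(y)-u_k(x)\ge\delta\,|A(y)-A(x)|-C|x-y| .
\end{equation}
Indeed, let $Z=A(y)-A(x)$, which we may assume to be nonzero, and take $B_k$ within distance $\delta$ of $A(x)^{-1}+2\delta Z/|Z|$. By the concavity of $\log\det$,
\[
\langle B_k,Z\rangle\ge\langle A(x)^{-1},Z\rangle+\delta|Z|\ge F(y)-F(x)+\delta|Z| .
\]

\medskip\noindent\emph{Step 2: decay of oscillation.}
Fix $x_0$ with $|x_0|\le1$. Let $U_r$ be the closed ball of radius $r\le1$ about $x_0$, and put
\[
\Phi(r)=\sum_{k=1}^m\osc_{U_r}u_k .
\]
Let $r\le1/2$, and consider on $U_{2r}$ the functions $v_k=\max_{U_{2r}}u_k-u_k\ge0$. The diameter of the set of matrices $A(U_{2r})$ is at least $c\,\Phi(2r)$. So for each $x\in U_r$ there is $y\in U_{2r}$ with $|A(y)-A(x)|\ge c\,\Phi(2r)/2$. By \eqref{detect}, with a new $c$,
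\[
\max_kv_k(x)\ge h:=c\,\Phi(2r)-Cr\qquad\text{for every }x\in U_r .
\]
Hence, for some $k$, we have $v_k\ge h$ on a subset of $U_r$ of measure at least $|U_r|/m$. By \eqref{sub} we may apply \eqref{wh} to this $v_k$, and we obtain
\[
m^{-1/s}h\le C\Big(\max_{U_{2r}}u_k-\max_{U_r}u_k+r^2\Big)\le C\big(\Phi(2r)-\Phi(r)+r^2\big).
\]
(If $h\le0$ this is trivial.) Rearranging gives
\[
\Phi(r)\le\vartheta\,\Phi(2r)+Cr
\]
with a uniform $\vartheta<1$, which we may take larger than $1/2$. As $\Phi(1)\le C$, iteration yields $\Phi(2^{-j})\le C\vartheta^j$. Since $\Phi$ is nondecreasing, $\Phi(r)\le Cr^\alpha$ for all $r\le1$, where $\alpha=-\log_2\vartheta\in(0,1)$.

Now $u_1=N+\Delta\phi$, so we have proved $\|\Delta\phi\|_{C^\alpha(M)}\le C$. The theorem follows from Theorem \ref{lap} and the Schauder estimate $\|\phi\|_{C^{2,\alpha}}\le C(\|\Delta\phi\|_{C^\alpha}+\|\phi\|_{C^0})$.
\end{proof}

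\section{Proof of Theorem \ref{main}}\label{secproof}

We use twice the following form of the maximum principle.
\begin{itemize}
\item[$(*)$] If $B>0$ is continuous, $\psi\in C^2(M)$ and $\langle B,\nabla^2\psi\rangle$ is constant, then this constant is zero and $\psi$ is constant.
\end{itemize}
The first assertion is seen at the extrema of $\psi$, and the second is then Hopf's strong maximum principle. We also recall that a $C^{2,\alpha}$ solution of \eqref{eq} with smooth $F$ is smooth, by difference quotients and the Schauder estimates \cite[Lemma 17.16]{GT01}.

Let $S$ be the set of $t\in[0,1]$ for which there are a smooth $\phi$ and $b\in\rr$ with
\begin{equation}\label{path}
\log\det A_\phi=4(tf+b),\qquad A_\phi>0,\qquad\int_M\phi=0 .
\end{equation}
Taking $\phi=0$ and $b=0$ shows that $0\in S$.

\emph{The set $S$ is open.} At a solution, the map $(\phi,b)\mapsto\log\det A_\phi-4b$ has differential
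\[
\Big\{\psi\in C^{2,\alpha}(M):\int_M\psi=0\Big\}\times\rr\longrightarrow C^\alpha(M),\qquad(\psi,a)\longmapsto L\psi-4a .
\]
This operator is Fredholm of index zero, as one sees by deforming $L$ linearly to $\Delta$. It is injective by $(*)$, and hence invertible. The implicit function theorem applies.

\emph{The set $S$ is closed.} We have $A_\phi\le g$ at a maximum of $\phi$ and $A_\phi\ge g$ at a minimum, so $|b|\le\sup|f|$. Thus $F=4(tf+b)$ is bounded in $C^2$, and Theorems \ref{lap} and \ref{hol} hold uniformly for $t\in S$. If $t_j\in S$ tend to $t$, a subsequence of the solutions $(\phi_j,b_j)$ converges in $C^2\times\rr$ to a pair $(\phi,b)$ with $\phi\in C^{2,\alpha}$ and $A_\phi\ge C_0^{-1}g$. This pair solves \eqref{path}, so $\phi$ is smooth and $t\in S$.

Therefore $1\in S$. By Lemma \ref{real}, the form $\Omega_\phi=\Omega+\pa\jpar\phi$ is positive and $\Omega_\phi^n=e^{f+b}\Omega^n$. Since $d\Omega=0$ and $\pa\Omega_\phi=0$, a comparison of types gives
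\[
(\Omega_\phi^n-\Omega^n)\wedge\bOmega^n=d\Big(\jpar\phi\wedge\sum_{k=0}^{n-1}\Omega_\phi^k\wedge\Omega^{n-1-k}\wedge\bOmega^n\Big).
\]
Stokes' theorem and \eqref{norm} force $b=0$, so $\phi$ solves \eqref{qma}.

Finally, if $\phi_0$ and $\phi_1$ are two solutions, then
\[
0=\log\det A_{\phi_1}-\log\det A_{\phi_0}=\Big\langle\int_0^1\big((1-\tau)A_{\phi_0}+\tau A_{\phi_1}\big)^{-1}d\tau,\ \nabla^2(\phi_1-\phi_0)\Big\rangle ,
\]
and $\phi_1-\phi_0$ is constant by $(*)$. \qed

\begin{remark}
Let $g_0$ be any hyperhermitian metric on the hyperK\"ahler manifold $(M,I,J,K,g)$, and let $\Omega_0=\Omega_{g_0}$. The same proof shows that for every smooth real $f$ the equation
\[
(\Omega_0+\pa\jpar\phi)^n=e^{f+b}\Omega_0^n,\qquad\Omega_0+\pa\jpar\phi>0
\]
has a smooth solution $(\phi,b)$, unique up to adding a constant to $\phi$. Here are the changes, with constants now depending also on $g_0$.

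Take $A=g_0+P\nabla^2\phi$ and $F=4(tf+b)+\log\det g_0$. The right hand side of \eqref{LA} acquires a hyperhermitian term $E$, given on hyperhermitian $D$ by
\[
\langle D,E\rangle=A^{ij}D_{kl}\big((\nabla^2_{e_i,e_j}g_0)_{kl}-(\nabla^2_{e_k,e_l}g_0)_{ij}\big).
\]
Thus $|E|\le C\tr A^{-1}$, while \eqref{Lphi} becomes $L\phi\le N-c\tr A^{-1}$. The argument of Section \ref{seclap}, with a large constant in place of $\varepsilon$, gives $\sup w\le C+C\osc\phi$ for $w=\tr A=\tr g_0+\Delta\phi$. The functions $G(x,\cdot)$ are bounded in $L^{N/(N-1)}$. Since $w>0$ and $\int_Mw=\int_M\tr g_0$, H\"older's inequality gives
\[
\osc_M\phi\le C\|\Delta\phi\|_{L^N}\le C+C\big(\sup_Mw\big)^{1-1/N}.
\]
So $w$ and $\osc\phi$ are bounded, and Theorem \ref{lap} holds. Then $E$ is bounded, and Section \ref{sechol} applies with $u_1=\tr g_0+\Delta\phi$. The continuity and uniqueness arguments are unchanged, except that $A$ is compared with $g_0$ at the extrema of $\phi$. If $g_0$ is HKT, the Stokes argument shows that $b=0$ exactly when $\int_M(e^f-1)\,\Omega_0^n\wedge\bOmega^n=0$. This is the statement of the Alesker--Verbitsky conjecture for $g_0$.
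\end{remark}

\end{document}
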